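\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\artanh}{\mathop{\rm artanh}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Electron-Positron Pair Production by an Electron in a Magnetic Field\\
from the Threshold to Ultrarelativistic Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The process $e^-\to e^-e^-e^+$ in a uniform magnetic field is calculated in
order $\alpha^2$ for any field strength and any Landau levels, with the
exchange interference retained. The amplitude at a given distance between the
orbit centers of the final electrons is finite and is found in closed form.
The rate within a distance $R$ is $\kappa R+W_d+W_x+O(1/R)$. In a weak field,
the cascade, direct and exchange coefficients $\kappa$, $W_d$ and $W_x$ reduce
to elementary functions of the electron energy. For an unpolarized electron,
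$W_x/W_d$ changes from 1 at the threshold to the crossed-field value $13/18$.
In an unbounded field, the near-threshold rate is of first order in $\alpha$
and is proportional to the square root of the excess energy.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Magnetic fields of the order of $H_c\approx4.41\cdot10^{13}$~G occur in neutron
stars, whose magnetospheres are filled with pairs by quantum-electrodynamic
processes \cite{HardingLai,Kiuru}. One such process is the trident reaction
$e^-\to e^-e^-e^+$. In the laboratory it has been seen in a laser wave
\cite{Burke} and in the field of a crystal \cite{Nielsen}.

For an ultrarelativistic electron, a constant field acts as a crossed field.
After the estimates of Erber \cite{Erber}, the probability in this limit was
found by Baier, Katkov and Strakhovenko \cite{BKS} and by Ritus \cite{Ritus}.
It consists of a cascade (two-step) term and a one-step term \cite{KingRuhl}.
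The exchange part of the one-step term was obtained much later
\cite{DT,KingFedotov}. Recent work concerns electric backgrounds \cite{DET} and
cutting rules \cite{Cutting}. The crossed-field approximation has neither
Landau levels nor a threshold.

The opposite limit was considered by Novak, Kholodov and Fomin \cite{NKF}. They
took $h=H/H_c\ll1$, an electron energy close to $3m$, and final particles in
the ground level, and estimated the rate as $10^{13}$~s$^{-1}$ at $h=0.1$.
Novak and Kholodov \cite{NK} then noted that the rate diverges at the photon
pole. They cut it off with the radiative width of the initial electron and
obtained $10^4$~s$^{-1}$. Novak \cite{Novak} extended this calculation to low
excited levels. The final formulas of all three papers omit the interference
of the two diagrams. We know of no evaluation of the one-step terms with Landau
quantization, and of no formula for the energies between the two limits.

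The aim of this paper is to supply both. We first find the Born rate for
arbitrary $h$, Landau levels and spins, Eqs.~(\ref{Wj}), (\ref{closed}) and
(\ref{main}). We then evaluate it near the threshold,
Eqs.~(\ref{exactthr})--(\ref{Wm}), and for $h\ll1$ at any fixed energy above
the threshold, Eq.~(\ref{weak}).

The main tool is an expansion in the relative angular momentum of the orbit
centers, borrowed from Haldane's treatment of the quantum Hall effect
\cite{Haldane}. It makes a regulator unnecessary. For the first-order process
$\gamma\to e^+e^-$, the weak-field theory at moderate energies is due to Baier
and Katkov \cite{BK}. We set $\hbar=c=1$.

\section{KINEMATICS}

Let the field point along $z$, and let $\lambda=1/(m\sqrt h)$ be the magnetic
length. A particle in level $l$ with rapidity $\theta$ has
\begin{equation}
q^2=2l/\lambda^2,\quad \tilde m=\sqrt{m^2+q^2},\quad
E=\tilde m\cosh\theta,\quad p_z=\tilde m\sinh\theta .
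\end{equation}
Symbols without a subscript refer to the initial electron. We take it to have
$\theta=0$ and write $\gamma=\tilde m/m$. The subscript $f=1,2,+$ labels the
final electrons and the positron.

A channel $(l_1,l_2,l_+)$ is open if $\Delta=\tilde m-\sum\tilde m_f>0$. There
are finitely many such channels. Since
$(\sum\tilde m_f)^2\ge(\sum q_f)^2+9m^2$, each of them obeys
\begin{equation}
\label{n}
q>q_1+q_2+q_+,\qquad n\equiv l+l_+-l_1-l_2\ge1 .
\end{equation}
The longitudinal phase space
\begin{equation}
d\Phi=\delta\Big(\tilde m-\sum E_f\Big)\,\delta\Big(\sum p_{fz}\Big)
\prod_f\tilde m_f\,d\theta_f
\end{equation}
is a finite measure on a smooth closed curve. If $\Delta\ll m$ and
$\tilde m_f\simeq\tilde m/3$, the curve is a uniformly weighted circle:
\begin{equation}
\label{circle}
\sum\theta_f=0,\qquad \sum\theta_f^2=\frac{6\Delta}{\tilde m},\qquad
\int d\Phi=\frac{2\pi\tilde m}{3\sqrt3}.
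\end{equation}

In the direct diagram, the initial electron becomes electron 2 and the photon
creates the pair $(1,+)$. Let $\mathbf k$ be the transverse photon momentum and
$y=\lambda^2k^2$. The propagator has a pole at
\begin{equation}
y_2=\lambda^2\left[(\tilde m-E_2)^2-p_{2z}^2\right]
\ge\lambda^2(\tilde m_1+\tilde m_+)^2 .
\end{equation}
The pole $y_1$ of the exchange diagram follows from $1\leftrightarrow2$. No
conservation law fixes $\mathbf k$, so these poles always lie on the path of
integration. At the threshold of any channel, the identity
$2n=\lambda^2(\tilde m^2+\tilde m_+^2-\tilde m_1^2-\tilde m_2^2)$ gives
\begin{equation}
\label{y1y2}
\sqrt{y_1y_2}=\lambda^2(\tilde m_1+\tilde m_+)(\tilde m_2+\tilde m_+)=n
\qquad(\Delta=0).
\end{equation}

The transverse position is $\mathbf X+\lambda^2(\pi_y,-\pi_x)$, where
$\mathbf X$ is the orbit center and $\boldsymbol\pi$ is the kinetic momentum.
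They define two independent oscillators,
\begin{equation}
a=\frac{\lambda(\pi_x-i\pi_y)}{\sqrt2},\qquad b=\frac{X_x+iX_y}{\sqrt2\,\lambda}.
\end{equation}
Let $j$ be the occupation number of the relative oscillator
$(b_1-b_2)/\sqrt2$ of the final electrons. Then
$|\mathbf X_1-\mathbf X_2|^2=4\lambda^2(j+1/2)$, and interchanging the centers
multiplies a state by $(-1)^j$. We shall find the partial rates $W_j$ and
\begin{equation}
W(R)=\sum_{j\le J}W_j,\qquad R=2\lambda\sqrt J .
\end{equation}
This is the rate of events in which the two electrons appear within a
transverse distance $R$ of each other.

\section{THE PROBABILITY OF THE PROCESS}
\label{general}

The Dirac Hamiltonian is $\alpha_zp_z+\hat M$, where
$\hat M=\boldsymbol\alpha_\perp\cdot\boldsymbol\pi+\beta m$ anticommutes with
$\alpha_z$. In the standard representation, the solutions of
$\hat M\chi=\tilde m\chi$ with spin along ($\mu=+$) and against ($\mu=-$) the
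field are \cite{ST}
\begin{equation}
\label{chi}
\begin{gathered}
\chi_+=\big(c|l-1\rangle,\,0,\,0,\,s|l\rangle\big),\qquad
\chi_-=\big(0,\,c|l\rangle,\,s|l-1\rangle,\,0\big),\\
c=\sqrt{(\tilde m+m)/2\tilde m},\qquad s=\sqrt{(\tilde m-m)/2\tilde m}.
\end{gathered}
\end{equation}
Here $|l\rangle$ are the states of the oscillator $a$, and only $\chi_-$ exists
for $l=0$. An electron is described by $u=e^{\alpha_z\theta/2}\chi$, and a
positron by the negative-energy solution $\alpha_zu$. The normalization
factors $\tilde m_f/E_f$ are contained in $d\Phi$.

For $\mathbf k$ along $x$, a plane wave acts on the oscillator $a$ as
$D=\exp[\sqrt{y/2}\,(a^\dagger-a)]$. The product of the currents in the direct
diagram is
\begin{equation}
\label{N}
N_{12}(y)=(u_1^\dagger D\alpha_zu_+)(u_2^\dagger D^\dagger u)
-(u_1^\dagger\boldsymbol\alpha D\alpha_zu_+)\cdot
(u_2^\dagger\boldsymbol\alpha D^\dagger u).
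\end{equation}
It is real, because the only imaginary matrix, $\alpha_y$, occurs twice. The
states (\ref{chi}) are eigenstates of $a^\dagger a+\Sigma_z/2$ with eigenvalue
$l-1/2$. Turning $\mathbf k$ through an angle $\phi$ therefore multiplies
(\ref{N}) by $e^{in\phi}$. The product is also $e^{-y/2}$ times a polynomial in
$k_x$ and $k_y$. Hence
\begin{equation}
N_{12}=\varphi_0(y)P(y),\qquad
\varphi_j(y)=\sqrt{\frac{j!}{(j+n)!}}\;y^{n/2}e^{-y/2}L_j^n(y),
\end{equation}
where $P$ is a real polynomial and $\varphi_j$ are the orthonormal Laguerre
functions.

The orbit centers enter through $e^{i\mathbf k\cdot(\mathbf X_1-\mathbf X_2)}$,
which is a displacement of the relative oscillator. Integration over $\phi$
leaves only the matrix element
\begin{equation}
\langle j|e^{i\mathbf k\cdot(\mathbf X_1-\mathbf X_2)}|j+n\rangle
=i^ne^{-in\phi}\varphi_j(y).
\end{equation}
We multiply by the photon exchange factor $4\pi\alpha\lambda^2/(y-y_2-i0)$ and
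integrate over $d^2k/(2\pi)^2$. Up to a phase common to both diagrams, the
direct amplitude is $\alpha U^{12}_j$, with
\begin{equation}
\label{U}
U_j^{12}=\int_0^\infty\frac{N_{12}(y)\varphi_j(y)}{y-z}\,dy,\qquad z=y_2+i0 .
\end{equation}

The center-of-mass oscillator is unaffected by the interaction. By translation
invariance we may put the initial center in the ground state of $b$. If the
positron center is in the state $r$, the relative number $j+n$ has the weight
$2^{-r}\binom{r}{j+n}$. The sum of these weights over $r$ is 2, which cancels
the factor $1/2$ for identical electrons. The golden rule then gives
\begin{equation}
\label{Wj}
W_j=\frac{\alpha^2}{2\pi}\sum_{l_f,\mu_f}\int d\Phi\,
\left|U_j^{12}-(-1)^jU_j^{21}\right|^2 .
\end{equation}

To evaluate (\ref{U}), write
\begin{equation}
\label{closed}
U_j^{12}=P(z)G_j(z)+\int_0^\infty\varphi_0\varphi_j\,
\frac{P(y)-P(z)}{y-z}\,dy .
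\end{equation}
The last term is a polynomial in $z$, and it vanishes for $j\ge\deg P$ by
orthogonality. In the first term we use
$1/(y-z)=i\int_0^\infty e^{-i\tau(y-z)}d\tau$ and the Laplace transform of
$y^nL_j^n$:
\begin{equation}
\label{G}
\begin{split}
G_j(z)=\int_0^\infty\frac{\varphi_0\varphi_j\,dy}{y-z}
&=i\binom{j+n}{j}^{1/2}\int_0^\infty
\frac{e^{iz\tau}(i\tau)^j\,d\tau}{(1+i\tau)^{j+n+1}}\\
&=\sqrt{\frac{j!\,(j+n)!}{n!}}\;\Psi(j+1,1-n;e^{-i\pi}z),
\end{split}
\end{equation}
where $\Psi$ is the Tricomi function. Since $y_{1,2}\ge4/h$, the amplitudes are
smooth on the phase space. Thus every $W_j$ is finite.

We now sum over $j$, starting with the direct term and omitting the indices 12.
The expansion of $\Psi$ for a large first parameter, which holds for any phase
of the argument \cite{DLMF,Volkmer}, starts with
$G_j\simeq i\pi\varphi_0(z)H_n^{(1)}(2\sqrt{jz})$. Expanding the Hankel
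functions, we have
\begin{equation}
\label{asym}
U_j\sim\sqrt\pi\,e^{i\pi(1-2n)/4}\,\frac{N(z)}{(jz)^{1/4}}\,e^{2i\sqrt{jz}}
\Big[1+\sum_{r\ge1}a_r(z)j^{-r/2}\Big].
\end{equation}
The $a_r$ are analytic and the expansion is uniform in a complex neighborhood
of $y_2$, so it may be differentiated in $z$.

Put $z=y_2+ig$ and $A_j=\sqrt{j(j+n)}$. The Laguerre recurrence gives
\begin{equation}
(2j+n+1-z)U_j-A_{j+1}U_{j+1}-A_jU_{j-1}=\int_0^\infty N\varphi_j\,dy .
\end{equation}
We multiply by $U_j^*$, sum up to $J\ge\deg P$, and take the imaginary part.
The result is an identity of the Christoffel--Darboux type:
\begin{equation}
\label{flux}
\begin{gathered}
g\sum_{j\le J}|U_j|^2=\im F(z)-I_J,\\
F(z)=\int_0^\infty\frac{N^2\,dy}{y-z},\qquad I_J=A_{J+1}\im(U_J^*U_{J+1}).
\end{gathered}
\end{equation}
At $g=0$ it shows that $I_J=\pi N^2(y_2)$ exactly. For $g\ne0$,
Eq.~(\ref{asym}) gives $U_{J+1}/U_J=1+i\sqrt{z/J}+O(1/J)$, so that
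\begin{equation}
\label{IJ}
I_J=e^{-4\sqrt J\,\im\sqrt z}
\left[\pi|N(z)|^2\frac{\re\sqrt z}{\sqrt{|z|}}+O(J^{-1/2})\right].
\end{equation}
The first term in the brackets is even in $g$, because $N$ is real on the real
axis. The whole bracket equals $\pi N^2(y_2)$ at $g=0$. Differentiating
(\ref{flux}) at $g=0$, we therefore find
\begin{equation}
\label{Y}
\sum_{j\le J}|U_j^{12}|^2=\frac{\pi N_{12}^2(y_2)}{\sqrt{y_2}}\frac R\lambda
+Y+O(J^{-1/2}),\qquad
Y=\re\int_0^\infty\frac{N_{12}^2(y)\,dy}{(y-y_2-i0)^2}.
\end{equation}

The interference term is $Y'=\re\sum_j(-1)^jU_j^{12}U_j^{21*}$. By
(\ref{asym}), the product $U_j^{12}U_j^{21*}$ is $O(j^{-1/2})$ and its second
difference in $j$ is $O(j^{-3/2})$. Two summations by parts show that the
series converges with remainder $O(J^{-1/2})$, uniformly for small $g\ge0$. We
may thus sum it at $g>0$, where $N/(y-z)$ is square integrable, and let
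$g\to0$. The $\varphi_j$ are eigenfunctions of the Hankel kernel
$\frac12{\rm J}_n(\sqrt{yy'})$ with eigenvalues $(-1)^j$. Hence
\begin{equation}
\label{Yx}
Y'=\frac12\re\int_0^\infty\!\!\int_0^\infty
\frac{N_{12}(y)N_{21}(y')\,{\rm J}_n(\sqrt{yy'})}
{(y-y_2-i0)(y'-y_1+i0)}\,dy\,dy' .
\end{equation}

All the estimates are uniform on the compact phase space, and the two diagrams
squared contribute equally to (\ref{Wj}). For any $h$, $l$ and $\mu$ we obtain
\begin{equation}
\label{main}
\begin{gathered}
W(R)=\kappa R+W_d+W_x+O(1/R),\qquad
\kappa=\frac{\alpha^2}{\lambda}\sum_{l_f,\mu_f}\int d\Phi\,
\frac{N_{12}^2(y_2)}{\sqrt{y_2}},\\
W_d=\frac{\alpha^2}{\pi}\sum_{l_f,\mu_f}\int d\Phi\,Y,\qquad
W_x=-\frac{\alpha^2}{\pi}\sum_{l_f,\mu_f}\int d\Phi\,Y' .
\end{gathered}
\end{equation}
The first term describes the conversion of real photons along the path $R$.
The constants $W_d$ and $W_x$ are the direct and exchange one-step terms.

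\section{THE PROBABILITY NEAR THE THRESHOLD}

For $3m<\tilde m<2m+m\sqrt{1+2h}$, only the channel $l_f=0$ is open, and $n=l$.
The pair current then has no transverse part. Its time and $z$ components are
$e^{-y/4}(\sinh\bar\theta,\cosh\bar\theta)$, with
$\bar\theta=(\theta_1+\theta_+)/2$. Using
$\langle0|D^\dagger|l\rangle=(y/2)^{l/2}e^{-y/4}/\sqrt{l!}$ in (\ref{N}), we get
\begin{equation}
N_{12}=2^{-l/2}B_{12}^\mu\,\varphi_0(y),\quad
B_{12}^+=s\cosh\Big(\bar\theta-\frac{\theta_2}2\Big),\quad
B_{12}^-=c\sinh\Big(\bar\theta-\frac{\theta_2}2\Big).
\end{equation}
It follows that $Y=2^{-l}(B_{12}^\mu)^2\re G_0'(y_2)$ and
$Y'=2^{-l}B_{12}^\mu B_{21}^\mu\re K(y_2,y_1)$, where
\begin{gather}
\label{G0}
G_0'(z)=\frac{(l-z)G_0(z)-1}{z},\\
\label{K}
K(y_2,y_1)=\int_0^\infty\!\!\int_0^\infty
\frac{e^{i(y_2\tau-y_1\tau')}\,d\tau\,d\tau'}
{[1+i(\tau-\tau')+2\tau\tau']^{l+1}} .
\end{gather}
Equation (\ref{G0}) follows from $y(\varphi_0^2)'=(l-y)\varphi_0^2$ on
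integrating by parts. Equation (\ref{K}) follows on inserting (\ref{G}) in the
definition of $Y'$ and summing the binomial series.

As $\Delta\to+0$ we have $h=4/l$, $y_1=y_2=l$, $s^2=1/3$ and $B^-=0$. For every
$l\ge1$, including supercritical fields, Eqs.~(\ref{circle}) and (\ref{main})
give
\begin{equation}
\label{exactthr}
W^+(R)=\frac{2\alpha^2m}{3\sqrt3}\,2^{-l}
\left[\frac{\pi\,l^{\,l-1/2}e^{-l}}{l!}\frac R\lambda-\frac1l-K(l,l)\right]
+O(1/R).
\end{equation}
In this limit $U^{12}_j=U_j^{21}$. Exchange therefore forbids the even values
of $j$ and doubles the rate for the odd ones.

Now let $h\ll1$ with $\Delta\lesssim mh$, which is the regime of
Ref.~\cite{NKF}. Then $l\simeq4/h$ and
\begin{equation}
\label{shift}
y_{1,2}-l=(\Delta/m-3\theta_{1,2}^2)/h+O(h)=O(1).
\end{equation}
Hence $\varphi_0^2(y_2)\simeq(2\pi l)^{-1/2}$. Also $G_0=O(l^{-1/2})$ by
(\ref{G}), so $G_0'\simeq-1/l$. The modulus of the integrand in (\ref{K}) is at
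most $[1+(\tau+\tau')^2]^{-(l+1)/2}$. After rescaling $\tau$ and $\tau'$ by
$l^{-1/2}$, dominated convergence gives
\begin{equation}
lK\to\int_0^\infty\!\!\int_0^\infty e^{-(\tau+\tau')^2/2}d\tau\,d\tau'=1 .
\end{equation}
On the circle (\ref{circle}), $B^+\simeq1/\sqrt3$ and
$B_{12}^-\simeq-\sqrt{2/3}\,\theta_2$. The averages are
$\langle\theta_2^2\rangle=-2\langle\theta_1\theta_2\rangle=2\Delta/3m$. Keeping
the cascade, direct and exchange terms in this order, we find
\begin{align}
\label{Wp}
W^+(R)&\simeq\frac{2\alpha^2m}{3\sqrt3}\,\frac{2^{-l}}{l}
\left[\sqrt{\frac\pi2}\,\frac R\lambda-1-1\right],\\
\label{Wm}
W^-(R)&\simeq\frac{8\alpha^2\Delta}{9\sqrt3}\,\frac{2^{-l}}{l}
\left[\sqrt{\frac\pi2}\,\frac R\lambda-1+\frac12\right].
\end{align}
Here and below, the sign $\simeq$ in a formula for $W(R)$ applies to each of
the three coefficients of (\ref{main}) separately.

The growth with $R$ ends when the photon is absorbed. The ground-level pair
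current is an eigenvector of the polarization operator. The imaginary part of
its eigenvalue \cite{Shabad} moves the pole to $z=y_2+ig$, where
\begin{equation}
g=\frac{2\alpha\,e^{-y_2/2}}{\sinh|\theta_1-\theta_+|}.
\end{equation}
Pair conversion regulates the photon pole in $e^+e^-$ scattering in the same
way \cite{KT}. To leading order in $\alpha$, we may neglect the real part of
the eigenvalue and its variation across the resonance. Equations (\ref{flux})
and (\ref{IJ}) then give
\begin{equation}
\sum_{j\le J}|U_j|^2=\frac{\pi N^2(y_2)}{g}\left(1-e^{-R/R_a}\right)+O(1),
\qquad R_a=\frac{\lambda\sqrt{y_2}}{g},
\end{equation}
while $Y'$ remains $O(1)$. Integrating the delta functions gives
$d\Phi=2m\,d\theta_2/\sinh|\theta_1-\theta_+|$. Thus
\begin{equation}
\label{Wabs}
W^\mu(R)=\alpha m\int_{-\theta_0}^{\theta_0}d\theta_2\,(B_{12}^\mu)^2\,
\frac{(y_2/2)^le^{-y_2/2}}{l!}\left(1-e^{-R/R_a}\right),
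\end{equation}
with $\cosh\theta_0=(\gamma^2-3)/2\gamma$. For $R\gg R_a$ this is the rate of
emission of the photons that can convert, as expected of a cascade. For
$h\ll1$, Eq.~(\ref{shift}) makes the integral Gaussian:
\begin{equation}
\label{Winf}
W^+(\infty)\simeq\frac{2\alpha m}{3\sqrt3}\,\frac{2^{-l}}{l}\,
\exp\Big(\frac l2+\frac{\Delta}{2mh}\Big)\,
{\rm erf}\sqrt{\frac{2\Delta}{mh}} .
\end{equation}
For $\Delta\ll mh$ the rate is proportional to $\sqrt\Delta$. In this case
$\theta_2$ is uniformly distributed and $\theta_0^2=4\Delta/3m$, so that
$W^-(\infty)/W^+(\infty)=8\Delta/9m$.

\section{THE PROBABILITY AT AN ARBITRARY ENERGY}
\label{arbitrary}

We now find the leading terms of $\kappa$, $W_d$ and $W_x$ as $h\to0$ at fixed
$\gamma>3$, using the WKB and Laplace methods. The exponential behavior of
$N_{12}$ is that of
\begin{equation}
T=\langle l_1|D|l_+\rangle\langle l_2|D^\dagger|l\rangle .
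\end{equation}

For any two levels $l\ge l'$, the function $w=\sqrt x\,\langle l'|D|l\rangle$ of
$x=y/2$ obeys
\[
4x^2\,d^2w/dx^2=\left[x^2-2(l+l'+1)x+(l-l')^2-1\right]w .
\]
It oscillates for $q-q'<k<q+q'$. Outside this interval we define $\nu>0$ by
$k={\cal E}\pm{\cal E}'$, where
\[
{\cal E}=\sqrt{q^2+\nu^2},\qquad \Lambda=\artanh(\nu/{\cal E}),\qquad
\sigma(q,\nu)=\nu{\cal E}-q^2\Lambda ,
\]
and likewise for the primed quantities. The WKB solution, normalized by
Stirling's formula at $k\to\infty$ (upper sign) or $k\to0$ (lower sign), is
\begin{equation}
\label{WKB}
\langle l'|D|l\rangle^2\simeq
\frac{e^{\Lambda'\pm\Lambda}}{2\pi\lambda^2k\nu}\,e^{-S_\pm},\qquad
S_\pm=\lambda^2[\sigma(q',\nu)\pm\sigma(q,\nu)].
\end{equation}
From $\partial_\nu\sigma=2\nu^2/{\cal E}$ and
$\partial\sigma/\partial q^2=\nu/{\cal E}-\Lambda$ we obtain
\begin{equation}
\label{der}
\partial_kS_\pm=\pm2\lambda^2\nu,\qquad \partial_{l'}S_\pm=-2\Lambda',\qquad
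\partial_lS_\pm=\mp2\Lambda .
\end{equation}

\emph{Dominant channels.} By (\ref{n}), the exponential envelope of $T^2$ rises
for $k<q_1+q_+$ and falls for $k>q-q_2$. Between these points, $T$ has the sign
$(-1)^{l_+}$, and
\begin{equation}
\label{slope}
\partial_k\ln T^2\simeq2\lambda^2(\nu_e-\nu_p).
\end{equation}
The parameter $\nu_e$ of the emission vertex decreases with $k$, while the
parameter $\nu_p$ of the pair vertex increases. There is thus a single maximum.
At this maximum $\nu_e=\nu_p=\nu$ and $\sum{\cal E}_f={\cal E}$, and
$T^2\propto e^{-S}$ with
\[
S=\lambda^2\Big[\sum_f\sigma(q_f,\nu)-\sigma(q,\nu)\Big].
\]
Both this expression and $\sum{\cal E}_f-{\cal E}$ increase with $\nu$. An open
channel therefore has $\nu>m$, and $S$ exceeds its value at $\nu=m$. As a
function of $\tilde m_f$, the quantity $\sigma(q_f,m)$ is decreasing, with second
derivative $\sinh2\Lambda_f-2\Lambda_f>0$. Hence $S$ has a unique minimum on the
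set $\sum\tilde m_f\le\tilde m$. It lies at $\tilde m_f=\tilde m/3$, $\nu=m$,
$k=2\tilde m/3$, and equals $\rho/h$, where
\begin{equation}
\label{rho}
\rho(\gamma)=(\gamma^2-1)\artanh\frac1\gamma
-\frac{\gamma^2-9}{3}\artanh\frac3\gamma .
\end{equation}

From now on $c_f$, $s_f$ and $\Lambda_f=\artanh(3/\gamma)$ are taken at this
point. We also use the transverse velocities
\[
v=2sc=\sqrt{1-1/\gamma^2},\qquad v_f=2s_fc_f=\sqrt{1-9/\gamma^2}.
\]
Write $l_f=L/3+d_f$ with $\sum d_f=0$, and let $L_0=(\gamma^2-9)/6h$. At fixed
$L$, the parameter $\nu$ has no term linear in $d_f$. Expanding $S$ by means of
(\ref{der}), and expanding the condition $\Delta>0$, we get
\begin{equation}
\label{S}
S\simeq\frac\rho h+2\Lambda_f(L_0-L)+\frac{27h}{\gamma(\gamma^2-9)}\sum d_f^2,
\qquad \sum d_f^2>\frac{2\gamma^2}{9h}(L-L_0).
\end{equation}
The dominant channels thus have $L-L_0=O(1)$, $d_f=O(h^{-1/2})$ and
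$\Delta=O(mh)$, and Eq.~(\ref{circle}) applies to them.

The sum over $d_1$ and $d_2$ may be replaced by an integral. The sum over $L$
must stay discrete, because $S$ changes by $O(1)$ at each step. The inequality
in (\ref{S}) matters only for $L>L_0$, where it multiplies the Gaussian integral
by $\exp[-(L-L_0)\sinh2\Lambda_f]$. Summing the two geometric series gives
\begin{gather}
\label{sum}
\sum_{l_f}\int d\Phi\,e^{-S}\simeq
\frac{2\pi^2m\gamma^4v_f^2}{243\,h}\,Q\,e^{-\rho/h},\\
\label{Q}
Q=\frac{e^{-2\Lambda_f\xi}}{1-e^{-2\Lambda_f}}
+\frac{e^{-\zeta(1-\xi)}}{1-e^{-\zeta}},\qquad
\zeta=\sinh2\Lambda_f-2\Lambda_f,
\end{gather}
where $\xi$ is the fractional part of $L_0$.

\emph{Integrals over the photon momentum.} At the minimum,
$d\nu_e/dk=-\gamma/2$ and $d\nu_p/dk=\gamma/6$. In a dominant channel the peak
of $T^2$ lies within $O(1)$ of $y_2$, whereas its width is of order $h^{-1/2}$.
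Equation (\ref{slope}) then gives
\begin{equation}
\label{Yw}
N_{12}^2(y)\simeq N_{12}^2(y_2)\,e^{-\eta(y-y_2)^2},\qquad
\eta=\frac{3h}{8\gamma},\qquad Y\simeq-2\sqrt{\pi\eta}\,N_{12}^2(y_2).
\end{equation}

In (\ref{Yx}) we rotate the paths, $y\to ye^{-i/\sqrt n}$ and
$y'\to y'e^{i/\sqrt n}$. This leaves the Bessel function unchanged and moves
both paths away from the poles. Since $n\sim1/h$, the remaining factors now vary
on the scale $n^{-1/2}$ in $\ln y$ and $\ln y'$. Their Mellin frequencies are
$\omega\sim\sqrt n$, for which
\[
\int_0^\infty x^{i\omega}{\rm J}_n(x)\,dx
=2^{i\omega}\frac{\Gamma\big(\frac{n+1+i\omega}2\big)}
{\Gamma\big(\frac{n+1-i\omega}2\big)}=n^{i\omega}\left[1+O(n^{-1/2})\right].
\]
Thus ${\rm J}_n(x)$ acts as $\delta(x-n)$ and sets $y'=n^2/y$. By (\ref{y1y2}),
$\sqrt{y_1y_2}=n+O(1)$, so that $y'-y_1\simeq-(y-y_2)$. The two poles merge on
the same side of the path, and
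\begin{equation}
\label{Yxw}
Y'\simeq-N_{12}(y_2)N_{21}(y_1)\int_{-\infty}^\infty
\frac{e^{-\eta t^2}dt}{(t-i0)^2}=2\sqrt{\pi\eta}\,N_{12}(y_2)N_{21}(y_1).
\end{equation}

\emph{Spin factors.} The rapidities are $O(\sqrt h)$ and can be set to zero. By
(\ref{der}), lowering $l$ by one multiplies $T$ by $c/s$. Lowering $l_1$ or
$l_2$ multiplies it by $s_f/c_f$, and lowering $l_+$ by $-s_f/c_f$. After $T$ is
taken out of (\ref{N}), the spinors become numerical columns:
\[
\begin{array}{c|cc}
 &\mu=+&\mu=-\\ \hline
u& s^{-1}(c^2,0,0,s^2)& c\,(0,1,1,0)\\
u_{1,2}& s_f(1,0,0,1)& c_f^{-1}(0,c_f^2,s_f^2,0)\\
\alpha_zu_+& -s_f(0,1,1,0)&\ -c_f^{-1}(s_f^2,0,0,c_f^2)
\end{array}
\]
The time and $x$ components of each current are equal, and they cancel in
(\ref{N}). The other nonzero components of the emission current
$j^{\mu_2\mu}$ and of the pair current $\tilde\jmath^{\,\mu_1\mu_+}$ are
\begin{gather*}
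j_y^{++}=\frac{is_f}{\gamma s},\qquad j_y^{--}=\frac{3ic}{\gamma c_f},\qquad
j_z^{-+}=-\frac1{\gamma sc_f},\\
\tilde\jmath_y^{\,+-}=-\tilde\jmath_y^{\,-+}=\frac{3is_f}{\gamma c_f},\qquad
\tilde\jmath_z^{\,--}=\frac3{\gamma c_f^2}.
\end{gather*}
Hence $N_{12}=3T\,C^\mu_{\mu_1\mu_2\mu_+}/(\gamma^2sc_f^3)$, and the nonzero
coefficients are
\[
C^+_{---}=1,\qquad C^+_{++-}=-C^+_{-++}=\frac{v_f^2}4,\qquad
C^-_{+--}=-C^-_{--+}=\frac{3vv_f}4 .
\]
The direct sum $Z_d^\mu=\sum(C^\mu_{\mu_1\mu_2\mu_+})^2$ and the exchange sum
$Z_x^\mu=\sum C^\mu_{\mu_1\mu_2\mu_+}C^\mu_{\mu_2\mu_1\mu_+}$ are
\begin{equation}
\label{Z}
Z_d^+=1+\frac{v_f^4}{8},\qquad Z_x^+=1+\frac{v_f^4}{16},\qquad
Z_d^-=2Z_x^-=\frac98v^2v_f^2 .
\end{equation}
The peak value of $T$ has the same sign and the same exponent $S$ in both
diagrams. By (\ref{WKB}) its square is
$(3h/4\pi\gamma)^2(c_f/s_f)^3(s/c)\,e^{-S}$. Therefore
\begin{equation}
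\label{NN}
\sum_{\mu_f}\{N_{12}^2,\;N_{12}N_{21}\}\simeq
\frac{81h^2e^{-S}}{\pi^2\gamma^6vv_f^3}\,\{Z_d^\mu,\;Z_x^\mu\}.
\end{equation}

Inserting (\ref{sum}), (\ref{Yw}), (\ref{Yxw}) and (\ref{NN}) in (\ref{main}),
we arrive at
\begin{equation}
\label{weak}
W^\mu(R)\simeq\frac{\alpha^2m\,h^2\,Q}{\gamma^3vv_f}\,e^{-\rho(\gamma)/h}
\left[Z_d^\mu\,mR-\sqrt{\frac{2\gamma}{3\pi h}}\,
\big(Z_d^\mu+Z_x^\mu\big)\right],
\end{equation}
where $\rho$, $Q$ and $Z$ are given by (\ref{rho}), (\ref{Q}) and (\ref{Z}).

\section{ANALYSIS OF THE PROBABILITY}

Equation (\ref{weak}) can be tested at both ends of its range. For
$\gamma\gg1$,
\[
\rho=\frac{16}{3\gamma}+\frac{32}{3\gamma^3}+\dots,\qquad
Q\simeq\frac{\gamma^3}{36},
\]
and the spin averages of $Z_d$ and $Z_x$ tend to $9/8$ and $13/16$. We identify
$R$ with the photon flight time and integrate the rate up to a time $t$. With
$\chi=\gamma h$, the probability is
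\begin{equation}
{\cal P}=\alpha^2e^{-16/3\chi}\left[\frac{(mht)^2}{64}
-\frac{mht\sqrt\chi}{16\sqrt{6\pi}}\Big(1+\frac{13}{18}\Big)\right].
\end{equation}
This is the known crossed-field result for $\chi\ll1$. It contains the cascade
and direct terms of Refs.~\cite{BKS,Ritus} and the exchange term of
Ref.~\cite{DT}, none of which was used in the derivation.

As $\gamma\to3$ we have $\rho\to4\ln2$, which reproduces the factor $2^{-l}$ in
(\ref{Wp}). Also $v_f^2\simeq2l_fh$, so that $Z_d^-\simeq2l_fh$ and
$Z_d^+-1\simeq l_f^2h^2/2$. These values agree with the sums of the relative
spin rates of Ref.~\cite{Novak} for equal final levels and $\Delta\to0$.

Intermediate energies are shown in Table~\ref{tab}. The crossed-field exponent
is accurate only for $\gamma^3h\gg10$. At $h=0.1$ it makes the exponential
factor too large by $2\cdot10^4$ at the threshold and by about 10 at
$\gamma=4$. The factor $Q$ oscillates with $L_0$, and the oscillations survive
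as $h\to0$. At $\gamma=4$, for example, $Q$ varies between 1.06 and 1.46.

\begin{table}[h]
\caption{\label{tab}The weak-field exponent, its crossed-field approximation,
the spin ratio of the cascade terms, and the ratio of the exchange and direct
terms for an unpolarized electron, from Eqs.~(\ref{rho}) and (\ref{Z}).}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$\gamma$ & 3 & 4 & 6 & 10 & $\infty$\\ \hline
$\rho(\gamma)$ & 2.77 & 1.56 & 0.94 & 0.54 & 0\\
$16/3\gamma$ & 1.78 & 1.33 & 0.89 & 0.53 & 0\\
$\kappa^-/\kappa^+$ & 0 & 0.45 & 0.77 & 0.92 & 1\\
$W_x/W_d$ & 1 & 0.84 & 0.76 & 0.74 & $13/18$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The exchange term is comparable to the direct one throughout this range. Their
sum is negative and is not a rate by itself. It shortens the effective
conversion path by a length of order $\lambda\sqrt\gamma$, so the cascade
dominates at macroscopic $R$.

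We next compare with the earlier threshold results. By Parseval's identity, the
direct integral over the orbit centers in Ref.~\cite{NKF} is proportional to
$\sum_j|G_j|^2$, which diverges by (\ref{Y}). Equations (\ref{Wp}), (\ref{Wm})
and (\ref{Wabs}) replace the finite estimate given there. The spin ratio
$4\Delta/3m$ of that paper holds for $\lambda\ll R\ll R_a$. In an unbounded
field with $\Delta\ll mh$ it becomes $8\Delta/9m$.

The spin-averaged rate of Ref.~\cite{NK} equals $\kappa^+/2\Gamma_e$ multiplied
by $\Gamma(l+1/2)/(\sqrt\pi\,l!)$, where $\Gamma_e$ is the width of the initial
level. The extra factor is the average of $\sin^{2l}\phi$, which appears when
$k^{2l}$ is replaced by $k_y^{2l}$. Apart from this factor, that rate counts the
pairs made within $R=1/\Gamma_e$. The photon, however, can still convert after
the initial level has decayed.

As an example, take $l=40$ and $\Delta=mh/2$, so that $h\approx0.1$ and
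$\lambda\approx1.2\cdot10^{-10}$~cm. Equations (\ref{Wp}) and (\ref{Winf}) give
\begin{equation}
W^+(R)\approx3.6\cdot10^2\,(1.25\,R/\lambda-2)\ {\rm s}^{-1},\qquad
W^+(\infty)\approx2.6\cdot10^{13}\ {\rm s}^{-1},
\end{equation}
and the crossover occurs at $R_a\sim10$~cm. The second value is close to the
estimate of Ref.~\cite{NKF} only by accident. It has a different order in
$\alpha$ and depends exponentially on the field.

We close with the limits of these results. Section~\ref{general} and
Eq.~(\ref{exactthr}) involve no approximation beyond the order $\alpha^2$.
Equation (\ref{Wabs}) is the leading order in $\alpha$ with photon absorption
included. Equation (\ref{weak}) is a leading asymptotic term at fixed $\gamma$.
We have not bounded its corrections, and it does not apply when $L_0=O(1)$,
where Eq.~(\ref{main}) must be used. The Coulomb interaction of the final
particles and the level widths have been neglected, which requires $\Delta$ to
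be large compared with $\alpha^2m$ and with those widths.

\end{document}
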